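\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\abs}{abs}
\DeclareMathOperator{\mcn}{mcn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{Tight limitations on the simulation of non-sparse Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Childs and Kothari showed that an $N\times N$ Hamiltonian $H$ cannot in general be simulated for time $t$ with $\poly(\norm{Ht},\log N)$ queries, even when only the phases of its entries are unknown. We determine the query complexity of this problem up to a constant factor. If $\norm{Ht}\le\tau$, $\norm{\abs(Ht)}\le T$, and the error is $\epsilon$, the complexity is $\Theta(\min\{N^2,T+r\})$, where $r=\log(1/\epsilon)/\log(e+\log(1/\epsilon)/\tau)$. In particular, bounded-error simulation of a dense Hamiltonian of norm one takes $\Theta(\min\{t\sqrt N,N^2\})$ queries. The bound $\Omega(\norm{\abs(Ht)})$ holds, over an explicit range of times, for \emph{every} choice of magnitudes for which $\norm{\abs(H)}$ exceeds the maximum column norm by a logarithmic factor. As a consequence, the Hamiltonians on a given graph can be simulated with $\poly(\norm{Ht},\log N)$ queries exactly when the graph has polylogarithmic arboricity. When the magnitudes are also unknown, we give tight bounds for every dimension, all times above a constant, and all $\epsilon\ge e^{-N}$.
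\end{abstract}

\section{Introduction}
\label{sec:intro}

Simulating quantum dynamics is a basic task for a quantum computer and a subroutine of many quantum algorithms. Given an $N\times N$ Hermitian matrix $H$ and a time $t$, the task is to implement $e^{-\ii Ht}$ with error at most $\epsilon$. When $H$ is specified by a black box, we measure the cost by the number of queries. For sparse $H$, the cost is governed by the spectral norm $\norm{Ht}$, and the no--fast-forwarding theorem shows that linear growth in $t$ is unavoidable~\cite{BACS07}.

For non-sparse Hamiltonians, a larger quantity appears. Let $\abs(H)$ be the matrix with entries $|H_{jk}|$, which we call the \emph{structure} of $H$. Suppose the structure is known, and a \emph{phase oracle} returns $H_{jk}/|H_{jk}|$ on input $(j,k)$. Then a discrete-time quantum walk gives the following.

\begin{theorem}[Childs~\cite{Chi10}]\label{thm:walk}
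Given $\abs(H)$, the evolution $e^{-\ii Ht}$ can be simulated with constant error using $O(1+\norm{\abs(Ht)})$ queries to the phase oracle.
\end{theorem}

The ratio $\norm{\abs(H)}/\norm{H}$ can be as large as $\sqrt N$. Childs and Kothari proved that this overhead cannot be removed.

\begin{theorem}[{Childs and Kothari~\cite[Theorem 4]{CK10}}]\label{thm:ck}
Even if $\abs(H)$ is given, $\poly(\norm{Ht},\log N)$ phase queries do not suffice to simulate every $N\times N$ Hamiltonian.
\end{theorem}

Their proof gives a lower bound of $\Omega(\sqrt{N/\log N})$ for random circulant matrices, at a time for which $\norm{Ht}$ is typically constant. It concerns a single structure. Moreover, circulant matrices can never give a bound larger than $N$, since they are determined by one row.

Later work has mostly considered an \emph{entry oracle}, which returns $H_{jk}$, with the magnitudes unknown. Berry and Childs~\cite{BC12} studied this model for dense matrices. Low~\cite{Low19} showed that $d$-sparse Hamiltonians with column norms at most one can be simulated with $(t\sqrt d)^{1+o(1)}$ queries, and that $\Omega(t\sqrt d)$ are necessary. The subpolynomial overhead was recently removed~\cite{LW26,Low26,BRSL26}. To state the sharpest result, define
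\begin{equation}\label{eq:r}
L=\log(1/\epsilon),\qquad r=\frac{L}{\log(e+L/\tau)}.
\end{equation}

\begin{theorem}[{Berry, Rawat, Simon, and Low~\cite[Table 1]{BRSL26}}]\label{thm:brsl}
If $H$ is $d$-sparse and every column of $Ht$ has Euclidean norm at most $\tau$, then $e^{-\ii Ht}$ can be simulated with error $\epsilon$ using $O(\tau\sqrt d+\sqrt{d\tau r}+r)$ queries for the locations and values of the entries.
\end{theorem}

Ref.~\cite{BRSL26} also gives a matching lower bound in terms of $d$, $\tau$, and $\epsilon$. That bound cannot hold for all $\tau$ in a fixed dimension, where $N^2$ queries always suffice. Low's hard instances likewise need a dimension that grows with time. They compute a parity of about $\tau$ search problems placed side by side, so in dimension $N$ they give $\Omega(\sqrt{N\tau})$ for $\tau\le N$. They also hide the locations of the nonzero entries, which are known in the setting of Theorem~\ref{thm:ck}.

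In this article we determine the complexity in that setting in all of its parameters. Our main result (Theorem~\ref{thm:main}) is that simulating $N\times N$ Hamiltonians with $\norm{Ht}\le\tau$ and $\norm{\abs(Ht)}\le T$ takes
\[
\Theta\bigl(\min\{N^2,\;T+r\}\bigr)
\]
phase queries. For $\norm{H}\le1$ and constant error, the worst case is $\Theta(\min\{t\sqrt N,N^2\})$. Thus a dense Hamiltonian cannot be fast-forwarded at all until $t$ is of order $N^{3/2}$, when the cost reaches that of reading the whole matrix.

We obtain this from a lower bound that applies to one structure at a time (Theorem~\ref{thm:every}). The closest result of this kind is due to Zlokapa, Allen, and Harrow~\cite{ZAH26}, whose bounds hold for every choice of term norms. Those bounds count gates or classical queries for time-dependent Hamiltonians, whereas ours count quantum queries for time-independent ones.

We proceed as follows. Section~\ref{sec:measures} defines the quantities that we use. Section~\ref{sec:every} proves the lower bound for an arbitrary structure, and Section~\ref{sec:main} proves the main result. Section~\ref{sec:entry} treats the entry oracle. There we show that the better of Theorem~\ref{thm:brsl} and reading the whole matrix is optimal in dimension $N$, except possibly in one range of errors below $e^{-N}$. Section~\ref{sec:structured} characterizes the structures and graphs that allow simulation with $\poly(\norm{Ht},\log N)$ queries. Section~\ref{sec:open} lists open problems.

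\section{Measures of simulation complexity}
\label{sec:measures}

From now on we usually absorb $t$ into $H$, so the goal is to implement $e^{-\ii H}$. A simulation has error $\epsilon$ if, on every input, possibly entangled with a reference system, its output is within trace distance $\epsilon$ of the ideal output. Oracles write a finite description of their answer into a register and may be queried in superposition. Operations other than queries are free. All our lower bounds use real Hamiltonians, for which a phase is a single bit. Logarithms are natural.

A \emph{structure} is a real symmetric matrix $A$ with nonnegative entries.

\begin{definition}[Query complexity]
Let $Q_\epsilon(A,\tau)$ be the least number of phase queries needed to simulate, with error $\epsilon$, every $H$ with $\abs(H)=A$ and $\norm{H}\le\tau$. Let $Q_\epsilon(N,\tau,T)$ be the maximum of $Q_\epsilon(A,\tau)$ over $N\times N$ structures with $\norm{A}\le T$.
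\end{definition}

Write $\mcn(H)$ for the largest Euclidean norm of a column of $H$, and $\max(H)$ for the largest magnitude of an entry. By \cite[Lemma 1]{CK10},
\begin{equation}\label{eq:norms}
\max(H)\le\mcn(H)\le\norm{H}\le\norm{\abs(H)}\le\sqrt N\mcn(H).
\end{equation}
It is therefore enough to consider $\tau\le T\le\tau\sqrt N$.

\begin{definition}[Overhead]
The overhead of a nonzero structure $A$ is $\rho(A)=\norm{A}/\mcn(A)$.
\end{definition}

The overhead does not change when $A$ is rescaled. It bounds $\norm{\abs(H)}/\norm{H}$ for every $H$ with structure $A$.

\begin{definition}[Typical norm]
The typical norm of a structure $A$ is $\sigma(A)=\E\norm{A\circ\xi}$, where $\circ$ is the entrywise product and $\xi$ is a uniformly random symmetric matrix of signs.
\end{definition}

The typical norm is close to the smallest norm that the structure allows:
\begin{equation}\label{eq:bvh}
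\mcn(A)\le\sigma(A)=O\bigl(\mcn(A)+\max(A)\sqrt{\log N}\bigr).
\end{equation}
The lower bound follows from \eqref{eq:norms}. The upper bound is a theorem of Bandeira and van Handel~\cite[Theorem 1.1]{BvH16} for Gaussian entries, and it passes to signs by Jensen's inequality.

\section{A no--fast-forwarding theorem for every structure}
\label{sec:every}

We first show that the quantum walk simulation is optimal for each individual structure whose overhead is not too small. This remains true under the promise that $\norm{H}$ is within a constant factor of its typical value.

\begin{theorem}\label{thm:every}
There is an absolute constant $K$ with the following property. Let $A$ be an $N\times N$ structure with $\rho=\rho(A)\ge K\log N$, and suppose that
\begin{equation}\label{eq:hyp}
K\max\{1,\sigma(A)\}\le\tau\le\norm{A}\le\rho^4/K.
\end{equation}
Then $Q_{1/4}(A,\tau)=\Theta(\norm{A})$.
\end{theorem}

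Replacing $A$ by $At$, we see that the cost grows linearly in time until it is of order $\rho^4$. The exponent $4$ cannot be increased, since the all-ones structure has $\rho^4=N^2$.

As in Ref.~\cite{CK10}, we give the signs a bias and use the evolution to detect a small change in it. There the bias was the eigenvalue of a known eigenvector. A general structure provides no such eigenvector, and need not have a spectral gap. However, a simulation must be correct on all inputs, including inputs that depend on $H$. For long times we use a purified Gibbs state of $H$, whose free energy plays the role of the eigenvalue.

\begin{proof}
The upper bound is Theorem~\ref{thm:walk}. For the lower bound, put $a=\norm{A}$, $m=\mcn(A)$, and $\sigma=\sigma(A)$. In this proof and that of Lemma~\ref{lem:phase}, $o(1)$ denotes a quantity bounded by a function of $K$ alone that tends to zero as $K\to\infty$. The lemmas are proved in the appendix.

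We begin by choosing which entries to bias. Let $\theta=4m^2/a$. In each column, the entries larger than $\theta$ sum to at most $m^2/\theta=a/4$, so they form a matrix of norm at most $a/4$. The diagonal has norm at most $m\le a/4$. Deleting both leaves a nonnegative matrix of norm at least $a/2$. A random bipartition of the indices separates any two of them with probability $1/2$. Evaluating on a Perron vector, we find a bipartition for which the remaining entries that cross it form a matrix $B$ with
\[
a/4\le b:=\norm{B}\le a,\qquad \max(B)\le\theta.
\]
Call the nonzero positions of $B$ \emph{active}. Let $Z$ be the diagonal sign matrix of the bipartition. Define
\[
\eta=\frac{\pi}{2b},\qquad \Delta=\frac{\tau}{\sqrt K},\qquad I=\Bigl[\frac{\Delta}{b},\frac{5\Delta}{b}\Bigr].
\]
By \eqref{eq:hyp}, we have $\Delta\ge\sqrt K$, and $\eta$, $\sigma/\Delta$, $\sigma/b$, and every $\delta\in I$ are $o(1)$.

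For a symmetric sign matrix $x$, let $H_x=A\circ x$ and $U_x=e^{-\ii H_x}$. Let $\mu_\delta$ be the distribution in which the signs $x_e$, indexed by unordered pairs $e$, are independent, with mean $\delta$ if $e$ is active and mean $0$ otherwise. For $x\sim\mu_\delta$, write $H_x=\delta B+W$. Symmetrization and the contraction principle~\cite[Chapters 4 and 6]{LT91} give
\begin{equation}\label{eq:noise}
\E\norm{W}\le2\sigma,\qquad \E\norm{B\circ x-\delta B}\le2\sigma.
\end{equation}

Now draw $x\sim\mu_\delta$ with $\delta\in I$, and obtain $y$ by resetting each active sign to $+1$ independently with probability $\eta$. Then $y\sim\mu_{\delta+\eta(1-\delta)}$. The means of $H_x$ and $H_y$ have norm at most $5\Delta+\pi/2\le\tau/2$. By \eqref{eq:noise} and Markov's inequality, both Hamiltonians have norm at most $\tau$ with probability $1-o(1)$. Also, $\Pr(x_e\ne y_e\mid x)\le\eta$, and for active $e$,
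\[
\Pr(x_e\ne y_e\mid y)\le\frac{\eta\Pr(x_e=-1)}{\Pr(y_e=+1)}\le\eta .
\]
Such pairs are hard to tell apart. We use the adversary method~\cite{Amb02} in its form for state conversion~\cite{LMRSS11}, which allows the initial state to depend on the oracle.

\begin{lemma}\label{lem:adv}
Let $(x,y)$ be a random pair of sign strings such that $\Pr(x_e\ne y_e\mid x)\le\eta$ and $\Pr(x_e\ne y_e\mid y)\le\eta$ for all $e$. Suppose a unitary algorithm making $Q$ queries to $x$ maps the unit vector $\Phi_x$ to $\Psi_x$, for each $x$. Then $|\E\ip{\Phi_x}{\Phi_y}-\E\ip{\Psi_x}{\Psi_y}|\le2\eta Q$.
\end{lemma}

The next lemma is the core of the argument. It provides nearly equal states that acquire different phases under $H_x$ and $H_y$.

\begin{lemma}\label{lem:phase}
There are a bias $\delta\in I$ and unit vectors $\psi_x\in\R^N\otimes\R^N$ such that
\[
\E\norm{\psi_y-\psi_x}=o(1),\qquad \E\norm{U_y\psi_y+\ii U_x\psi_x}=o(1),
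\]
where the unitaries act on the first factor.
\end{lemma}

To turn this global phase into a relative one, define $x'$ by $x'_{jk}=-Z_{jj}Z_{kk}x_{jk}$, so that $H_{x'}=-ZH_xZ$. This only negates a fixed set of inactive signs, so $(x',y')$ has the same distribution as $(x,y)$. Let $\chi_x=Z\psi_{x'}$. Since $H_{x'}$ and $\psi_{x'}$ are real, $U_x\chi_x=Z\,\overline{U_{x'}\psi_{x'}}$. Lemma~\ref{lem:phase} therefore gives
\[
\E\norm{\chi_y-\chi_x}=o(1),\qquad \E\norm{U_y\chi_y-\ii U_x\chi_x}=o(1).
\]
Run the simulation on $\Phi_x=(\ket0\psi_x+\ket1\chi_x)/\sqrt2$, where the extra qubit belongs to the reference system. Then $\E\ip{\Phi_x}{\Phi_y}=1-o(1)$. The phases $-\ii$ and $+\ii$ cancel in the overlap $z=|\ip{U_x\Phi_x}{U_y\Phi_y}|$ of the ideal outputs, so $\E z=o(1)$.

If both Hamiltonians satisfy the promise, the actual outputs are at trace distance at least $1/2-z$. The square of that distance is at least $1/4-z$. Hence the final states of the purified algorithm satisfy
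\[
|\ip{\Psi_x}{\Psi_y}|\le\sqrt{1-(1/4-z)}\le7/8+z/2.
\]
It follows that $\E|\ip{\Psi_x}{\Psi_y}|\le7/8+o(1)$. By Lemma~\ref{lem:adv}, $2\eta Q\ge1/8-o(1)$. For a sufficiently large constant $K$, this gives $Q=\Omega(b)=\Omega(a)$.
\end{proof}

\section{A tight limitation for dense Hamiltonians}
\label{sec:main}

We now add the dependence on the error and prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\tau_0$ such that, for all $N\ge2$, $\tau_0\le\tau\le T\le\tau\sqrt N$, and $0<\epsilon\le1/4$,
\[
Q_\epsilon(N,\tau,T)=\Theta\left(\min\left\{N^2,\;T+\frac{\log(1/\epsilon)}{\log\bigl(e+\log(1/\epsilon)/\tau\bigr)}\right\}\right).
\]
\end{theorem}

\begin{proof}
We prove the upper bound, and then the lower bounds $\Omega(\min\{N^2,T\})$ and $\Omega(\min\{N^2,r\})$. We take $\tau_0=K$.

\emph{Upper bound.} Reading every phase takes at most $N^2$ queries. For the other bound we use standard tools, observing that the error of a Taylor approximation depends on $\tau$ rather than $T$.

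Following Ref.~\cite{Chi10}, combine the Perron vectors of the components of $A$ into a positive vector $w$ with $Aw\le Tw$ entrywise. Let
\[
\ket{\varphi_j}=\sum_k\sqrt{\frac{A_{jk}w_k}{Tw_j}}\,\ket{j,k}+\alpha_j\ket{j,*},
\]
where $*$ is a new symbol and $\alpha_j$ normalizes the state. Let $S$ swap the two registers and, when $A_{jk}\ne0$, multiply $\ket{j,k}$ by the phase of $H_{kj}$. Then $\bra{\varphi_k}S\ket{\varphi_j}=H_{kj}/T$, so we have a block encoding of $H/T$ that uses two queries.

Let $P(\lambda)=\sum_{j<d}(-\ii T\lambda)^j/j!$ with $d\ge2eT$. For real $\lambda$, Taylor's theorem gives $|P(\lambda)-e^{-\ii T\lambda}|\le(eT|\lambda|/d)^d$. Thus $|P|\le2$ on $[-1,1]$, and $\norm{P(H/T)-e^{-\ii H}}\le(e\tau/d)^d$. For any constant $c>0$, some $d=O(T+r)$ makes this error at most $c\epsilon^2$.

A real polynomial of degree $d$ bounded by $1/2$ on $[-1,1]$ can be applied to a block-encoded Hermitian matrix with $O(d)$ uses of the encoding~\cite[Theorem 56]{GSLW19}. Applying this to the real and imaginary parts of $P/4$ gives a block encoding of $P(H/T)/8$. A constant number of rounds of robust oblivious amplitude amplification~\cite[Theorem 28]{GSLW19} then implements $e^{-\ii H}$ with error $\epsilon$.

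\emph{Dependence on $T$.} Let every entry of $A$ equal $a/N$. Then $\norm{A}=a$ and $\rho(A)=\sqrt N$. By \eqref{eq:bvh}, $\sigma(A)\le C_0a/\sqrt N$ for a constant $C_0\ge1$. Choose
\[
a=\min\{T/(C_0K),\,N^2/K\},
\]
so that $K\sigma(A)\le T/\sqrt N\le\tau$. If $\min\{N^2,T\}$ exceeds a suitable constant, then also $a\ge K\max\{1,\sigma(A)\}$ and $\rho(A)\ge K\log N$. Theorem~\ref{thm:every}, with $\min\{\tau,a\}$ in place of $\tau$, gives the bound $\Omega(a)$. Otherwise it suffices to show that one query is needed. This holds because the Hamiltonians $\pm\frac\pi4(\ket1\bra2+\ket2\bra1)$ evolve $\ket1$ to orthogonal states.

\emph{Dependence on $\epsilon$.} The usual precision lower bound computes a parity of $k$ bits on a path of length $k$~\cite{BCCKS14}. To reach $k$ of order $N^2$, we replace the path by the Euler circuits of a complete graph. The next lemma lets us work with a single order of the Taylor series. Let $C_1=6000$ and $\beta_k=(\tau/(C_1k))^k$.

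\begin{lemma}\label{lem:taylor}
Let $g(s)=\sum_iw_i\bra{u}e^{-\ii sH_i}\ket{u}$ be a finite sum, where $\sum_i|w_i|\le1$, the $H_i$ are Hermitian with $\norm{H_i}\le1$, and $\norm{u}=1$. If $k\ge4C_1\tau$ and $|g^{(k)}(0)|\ge50^{-k}$, then $|g(s)|\ge\beta_k$ for some $s\in[0,\tau]$.
\end{lemma}

Call $k$ \emph{admissible} if $4C_1\tau\le k\le r/C_1$. Since $r\le L$, an admissible $k$ satisfies $k\log(C_1k/\tau)\le L/C_1$, and $L\ge C_1$. Hence
\begin{equation}\label{eq:beta}
\beta_k\ge\epsilon^{1/C_1}\ge4\epsilon.
\end{equation}

We use the polynomial method~\cite{BBCMW01} as follows. Our Hamiltonians annihilate a fixed basis state $\ket\perp$. Run a $Q$-query simulation on $(\ket u+\ket\perp)/\sqrt2$, where $u$ is a fixed unit vector orthogonal to $\ket\perp$, and let $\varrho$ be the output. Then $p=2\bra u\varrho\ket\perp$ is a polynomial of degree at most $2Q$ in the oracle bits. We have $|p|\le1$ for every oracle, and whenever the promise holds,
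\begin{equation}\label{eq:p}
|p-\bra ue^{-\ii H}\ket u|\le2\epsilon.
\end{equation}

If $\min\{N^2,r\}=O(\tau)$, the desired bound follows from the previous part. Otherwise there is an odd $n=2\ell+1<N$ such that $k=\binom n2=n\ell$ is admissible and $k=\Theta(\min\{N^2,r\})$. For $x\in\{\pm1\}^k$, let $H_x$ be the signed adjacency matrix of the complete graph on $n$ vertices, divided by $2\ell$ and padded with zeros. Then $\norm{H_x}\le\norm{\abs(H_x)}=1$. Take $u$ to be the first vertex, and for uniformly random $x$ define
\[
g(s)=\E\Bigl[\bra ue^{-\ii sH_x}\ket u\prod_ex_e\Bigr].
\]
The quantity $(2\ell)^k|g^{(k)}(0)|$ counts the closed walks from $u$ that use each edge exactly once.

Orient the graph along one Euler circuit, so that every vertex has out-degree $\ell$. By the BEST theorem~\cite{AB51}, the number of Euler circuits of this directed graph is a positive integer multiple of $((\ell-1)!)^n$. Since $(\ell-1)!\ge(\ell/2e)^\ell$, we get $|g^{(k)}(0)|\ge(4e)^{-k}\ge50^{-k}$. Lemma~\ref{lem:taylor} gives $s\in[0,\tau]$ with $|g(s)|\ge\beta_k\ge4\epsilon$.

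The Hamiltonians $sH_x$ share one structure and satisfy both norm promises. If they could be simulated with $Q<k/2$ queries, then $\E[p(x)\prod_ex_e]=0$, and \eqref{eq:p} would give $|g(s)|\le2\epsilon$. Therefore $Q\ge k/2$.
\end{proof}

Repeating a simulation $\lceil\tau_0\rceil$ times simulates $\lceil\tau_0\rceil H$. Hence the theorem also holds for all $\tau\ge1$, provided $\epsilon\le1/(4\lceil\tau_0\rceil)$.

\section{Simulation complexity without structural information}
\label{sec:entry}

Now suppose the magnitudes are unknown and $H$ is given by an entry oracle. Theorem~\ref{thm:brsl} with $d=N$ contains the additional term $\sqrt{N\tau r}$. We show that this term is necessary already in dimension $N$.

\begin{theorem}\label{thm:entry}
Let $N\ge2$, $\tau\ge\tau_0$, and $0<\epsilon\le1/4$. Unless $\max\{N,\tau\}<r<N\tau$, the number of entry queries needed to simulate all $N\times N$ Hamiltonians of norm at most $\tau$ with error $\epsilon$ is
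\[
\Theta\bigl(\min\{N^2,\;\tau\sqrt N+\sqrt{N\tau r}+r\}\bigr).
\]
In particular, this holds whenever $\epsilon\ge e^{-N}$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:brsl} and from reading the whole matrix. Given the structure, an entry query can be made with two phase queries. Thus Theorem~\ref{thm:main} with $T=\tau\sqrt N$ gives the lower bound $\Omega(\min\{N^2,\tau\sqrt N+r\})$. This suffices if $r=O(\tau)$ or $r\ge N\tau$. In the remaining case, $r\le N$ and $k=\lfloor r/C_1\rfloor$ is admissible, and we must prove $Q=\Omega(\sqrt{N\tau k})$.

Let $n=N-1$, so that $k\le n/2$. For $X\in\{0,1\}^{n\times n}$, let $H_X=\frac12(X+X^{\mathsf T})\oplus0$. Let $u$ be the uniform superposition of the first $n$ basis states. Call a set of positions a \emph{matching} if no two of them share a row or a column. When $X$ is the indicator of a matching, $\norm{H_X}\le1$. Writing $(n)_j=n(n-1)\cdots(n-j+1)$, there are $(n)_j^2/j!$ matchings of size $j$.

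Any function of $X$ has a multilinear expansion $f=\sum_Sc_S\prod_{e\in S}X_e$. Let $\bar c_j$ be the average of $c_S$ over matchings $S$ of size $j$. By symmetry, the average of $f$ over matchings of size $w$ is $\bar f(w)=\sum_j\binom wj\bar c_j$. With $h=\lfloor n/k\rfloor\ge n/2k$, define the finite difference
\[
\Lambda(f)=2^{-k}\sum_{i=0}^k(-1)^{k-i}\binom ki\bar f(ih).
\]
This is a signed average of values of $f$ on matchings, with total absolute weight one. It annihilates the terms with $j<k$. Therefore $\Lambda(f)=(h/2)^k\bar c_k$ if $f$ has degree at most $k$, and in general
\begin{equation}\label{eq:Lambda}
|\Lambda(f)|\le\sum_{j=k}^n\binom nj|\bar c_j|.
\end{equation}

The polynomial $\bra uH_X^k\ket u$ has degree at most $k$ and nonnegative coefficients. Each of the $(n)_{k+1}$ directed paths with $k$ edges is a matching, and has coefficient at least $2^{-k}/n$. Hence
\[
\Lambda\bigl(\bra uH_X^k\ket u\bigr)\ge\Bigl(\frac n{4k}\Bigr)^k\frac{(n)_{k+1}\,k!}{2^k\,n\,(n)_k^2}\ge\frac12(8e)^{-k}\ge50^{-k}.
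\]
Lemma~\ref{lem:taylor} gives $s\in[0,\tau]$ with $|\Lambda(\bra ue^{-\ii sH_X}\ket u)|\ge\beta_k$.

An entry query to $sH_X$ takes four queries to $X$. So a $Q$-query simulation yields a polynomial $p(X)$ of degree at most $d=8Q$ that is bounded by $1$ on all Boolean $X$ and satisfies \eqref{eq:p} on matchings. By \eqref{eq:beta}, $|\Lambda(p)|\ge\beta_k/2$. We compare this with the following estimate, whose proof adapts an averaging argument of Ortega-Cerd\`a, Ouna\"ies, and Seip~\cite{OOS09}.

\begin{lemma}\label{lem:match}
There is an absolute constant $C_2$ such that, if $p=\sum_Sc_S\prod_{e\in S}X_e$ has degree at most $d$ and $|p|\le1$ on $\{0,1\}^{n\times n}$, then for every $j\ge1$,
\[
\Bigl|\sum_{\text{matchings }S,\ |S|=j}c_S\Bigr|\le(C_2d^2/j^2)^j.
\]
\end{lemma}

Since $(n)_j\ge(n/e)^j$, the lemma shows that for $k\le j\le n$,
\[
\binom nj|\bar c_j|\le\frac{(C_2d^2/j^2)^j}{(n)_j}\le q^j,\qquad\text{where } q=\frac{eC_2d^2}{nk^2}.
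\]
If $q\le1/2$, then \eqref{eq:Lambda} gives $\beta_k/2\le2q^k$, so $q\ge\tau/(4C_1k)$. The last inequality also holds if $q>1/2$. Thus $d^2=\Omega(n\tau k)$, as required.
\end{proof}

\section{Simulation complexity for structured Hamiltonians}
\label{sec:structured}

Childs and Kothari asked for classes of Hamiltonians that can be simulated in $\poly(\norm{Ht},\log N)$ steps although $\norm{H}\ll\norm{\abs(H)}$. Theorem~\ref{thm:every} shows that such a class cannot be defined by the magnitudes of the entries alone.

\begin{proposition}\label{prop:dichotomy}
Let $(A_N)$ be a family of nonzero $N\times N$ structures. All Hamiltonians with these structures can be simulated with error $1/4$, for all $t$, using $\poly(\norm{Ht},\log N)$ phase queries if and only if $\rho(A_N)\le\poly(\log N)$.
\end{proposition}

\begin{proof}
Write $A=A_N$ and $\rho=\rho(A)$. Since $\norm{At}\le\rho\norm{Ht}$, one direction follows from Theorem~\ref{thm:walk}. For the other, take $t=1/\mcn(A)$. Then $\norm{At}=\rho$, and $\tau:=K\sigma(At)$ lies between $K$ and $O(\sqrt{\log N})$ by \eqref{eq:bvh}. If $\rho$ exceeds a suitable multiple of $\log N$, Theorem~\ref{thm:every} applies to $At$. Thus $\Omega(\rho)$ queries are needed even when $\norm{Ht}=O(\sqrt{\log N})$.
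\end{proof}

The \emph{arboricity} of a graph is the least number of forests into which its edges can be partitioned. Proposition 2 of Ref.~\cite{CK10} shows that arboricity $k$ implies $\rho\le2k$. The correct order is $\sqrt k$, for every graph.

\begin{proposition}\label{prop:arb}
If a simple graph has arboricity $k\ge1$, then the largest overhead of a structure supported on its edges lies between $\sqrt k$ and $2\sqrt k$.
\end{proposition}

\begin{proof}
Root the trees of each forest and direct every edge toward its root. This writes $A=M+M^{\mathsf T}$, where $M$ has at most $k$ nonzero entries in each row. By the Cauchy--Schwarz inequality,
\[
\norm{Mv}^2\le k\sum_{j,l}M_{jl}^2|v_l|^2\le k\mcn(A)^2\norm{v}^2,
\]
so $\rho(A)\le2\sqrt k$.

Conversely, some subgraph has minimum degree at least $k$. Otherwise we could repeatedly remove a vertex of degree less than $k$ and give its edges distinct colors, obtaining $k-1$ forests. Let $d_j$ be the degrees in this subgraph. Put $A_{jl}=1/\sqrt{\max\{d_j,d_l\}}$ on its edges, so that $\mcn(A)\le1$. For $v_j=\sqrt{d_j}$, summing over ordered pairs of adjacent vertices gives
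\[
\bra vA\ket v=\sum_{j\sim l}\sqrt{\min\{d_j,d_l\}}\ge\sqrt k\sum_jd_j=\sqrt k\,\norm{v}^2.\qedhere
\]
\end{proof}

Together, the two propositions show that the Hamiltonians supported on a family of graphs can be simulated with $\poly(\norm{Ht},\log N)$ phase queries exactly when the arboricity is polylogarithmic.

\section{Open questions}
\label{sec:open}

Theorem~\ref{thm:main} settles the worst-case complexity for the phase oracle. For the entry oracle, we have not determined the complexity when $\max\{N,\tau\}<r<N\tau$. Our bounds there differ only in the term $\sqrt{N\tau r}$, and it would be interesting to know whether an algorithm can take advantage of the fixed dimension.

Theorem~\ref{thm:every} does not describe a given structure once $\norm{At}$ exceeds $\rho^4/K$. The overhead alone cannot determine the cost in that range. For example, a long path and a single edge both have constant overhead, but only the edge can be fast-forwarded. Is there an explicit formula for $Q_{1/4}(At,\tau)$ that is valid at all times?

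Finally, our results concern queries. When $A$ has a concise description, the number of gates may also depend on the cost of preparing the states $\ket{\varphi_j}$, and one could ask for which structures the query bound can be achieved with an efficient circuit.

\appendix
\section*{Appendix: Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:adv}]
Only queries change inner products. Let $\phi_x$ be the state just before a query, and let $\Pi_e$ project onto the subspace in which position $e$ is queried. The query changes $\ip{\phi_x}{\phi_y}$ by at most
\[
2\sum_{e:\,x_e\ne y_e}\norm{\Pi_e\phi_x}\norm{\Pi_e\phi_y}\le\sum_{e:\,x_e\ne y_e}\norm{\Pi_e\phi_x}^2+\sum_{e:\,x_e\ne y_e}\norm{\Pi_e\phi_y}^2.
\]
Conditioning on $x$ shows that the first sum on the right has expectation at most $\eta$. Conditioning on $y$ does the same for the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
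Write
\begin{equation}\label{eq:diff}
H_y-H_x=\eta B-\eta\,B\circ x+R.
\end{equation}
Given $x$, the matrix $R$ is real and symmetric with zero diagonal. Its entries above the diagonal are independent, with mean zero and variance at most $4\eta B_{jk}^2$. By \eqref{eq:noise}, for every $\delta\in I$,
\begin{equation}\label{eq:drift}
\eta\,\E\norm{B\circ x}\le\tfrac\pi2(\delta+2\sigma/b)=o(1).
\end{equation}
Since $B$ is nonnegative, its largest eigenvalue is $b$. We consider two cases.

\emph{Case 1: $\tau<K\log N$.} Here $m\le\sigma\le\tau/K<\log N\le\rho/K$, so $m^2/a=m/\rho\le1/K$. Take $\delta=\Delta/b$. Let $v$ be a real unit vector with $Bv=bv$, and let $\psi_x=v\otimes\ket1$ for all $x$. Put $\phi(s)=e^{-\ii H_xs}v$. Conservation of energy gives
\[
\delta\bra{\phi(s)}B\ket{\phi(s)}\ge\bra vH_x\ket v-\norm{W}\ge\delta b-2\norm{W}.
\]
Since $0\preceq b-B\preceq2b$, it follows that
\[
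\eta^2\norm{(b-B)\phi(s)}^2\le2b\eta^2\cdot\frac{2\norm{W}}{\delta}=\frac{\pi^2\norm{W}}{\Delta},
\]
which has expectation $o(1)$. The matrix $\E[R^2\mid x]$ is diagonal, with entries at most $4\eta m^2\le8\pi/K$. As $\phi(s)$ depends only on $x$, we get $\E\norm{R\phi(s)}=o(1)$. Finally, $e^{-\ii(H_x+\eta b)}=-\ii U_x$, so Duhamel's formula and \eqref{eq:diff} give
\[
\norm{U_yv+\ii U_xv}\le\int_0^1\bigl(\eta\norm{(b-B)\phi(s)}+\eta\norm{B\circ x}+\norm{R\phi(s)}\bigr)\,ds.
\]
The expectation of the right side is $o(1)$.

\emph{Case 2: $\tau\ge K\log N$.} Here $(\sigma+\log N)/\Delta=o(1)$. Define
\[
F_x=\log\Tr e^{H_x},\qquad \gamma_x=e^{H_x-F_x},\qquad \psi_x=\sum_{j,k}(\sqrt{\gamma_x})_{jk}\ket{j,k}.
\]
We identify $\psi_x$ with the matrix $\sqrt{\gamma_x}$ under the Frobenius norm $\norm{\cdot}_F$. For $x\sim\mu_\delta$,
\begin{equation}\label{eq:F}
\delta b-\norm{W}\le F_x\le\delta b+\norm{W}+\log N.
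\end{equation}

We first choose $\delta$. Let $\delta_0=\Delta/b$, $\delta_{i+1}=\delta_i+\eta(1-\delta_i)$, and $n=\lceil\Delta\rceil$. Then $\delta_nb\le\Delta+n\pi/2\le5\Delta$, so $\delta_0,\dots,\delta_n\in I$. If $x\sim\mu_{\delta_i}$, then $y\sim\mu_{\delta_{i+1}}$. The sum of $\E[F_y-F_x]$ over $i=0,\dots,n-1$ therefore telescopes. By \eqref{eq:noise} and \eqref{eq:F}, it is at most $n\pi/2+4\sigma+\log N$. Hence we can fix $\delta=\delta_i$ such that
\begin{equation}\label{eq:upperF}
\E[F_y-F_x]\le\pi/2+o(1).
\end{equation}

Next we show that $G=\Tr\gamma_x(H_y-H_x)$ is close to $\pi/2$. The entropy of $\gamma_x$ is $F_x-\Tr\gamma_xH_x$, and it is at most $\log N$. By \eqref{eq:F}, $\delta\Tr\gamma_xB\ge\delta b-2\norm{W}-\log N$. Thus
\[
0\le\frac\pi2-\eta\Tr\gamma_xB\le\frac\pi2\cdot\frac{2\norm{W}+\log N}{\Delta},
\]
and the right side has expectation $o(1)$. Given $x$, the variable $\Tr\gamma_xR$ has mean zero and variance at most
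\[
16\eta\theta^2\sum_{j<k}(\gamma_x)_{jk}^2\le8\eta\theta^2\le\frac{256\pi m^4}{a^3}=\frac{256\pi a}{\rho^4}\le\frac{256\pi}{K}.
\]
Together with \eqref{eq:diff} and \eqref{eq:drift}, these estimates give
\begin{equation}\label{eq:G}
\E|G-\pi/2|=o(1).
\end{equation}

Now consider the relative entropy
\[
D=\Tr\gamma_x(\log\gamma_x-\log\gamma_y)=F_y-F_x-G.
\]
Let $p_j$ and $q_l$ be the eigenvalues of $\gamma_x$ and $\gamma_y$, and let $w_{jl}$ be the squared overlaps of their eigenvectors. Since $\log\lambda\ge2(1-\lambda^{-1/2})$ for $\lambda>0$,
\[
D=\sum_{j,l}w_{jl}\,p_j\log\frac{p_j}{q_l}\ge2-2\sum_{j,l}w_{jl}\sqrt{p_jq_l}=\norm{\psi_y-\psi_x}^2\ge0.
\]
By \eqref{eq:upperF} and \eqref{eq:G}, $\E D=o(1)$. We conclude that
\begin{equation}\label{eq:close}
\E\norm{\psi_y-\psi_x}=o(1),\qquad \E|F_y-F_x-\pi/2|=o(1).
\end{equation}

It remains to relate $F_x$ to the evolution. The function $f(\lambda)=\lambda^{1-2\ii}$ has Lipschitz constant $\sqrt5$ on $(0,\infty)$, and $f(\sqrt{\gamma_x})=e^{\ii F_x}U_x\sqrt{\gamma_x}$. Hence
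\[
\norm{e^{\ii F_y}U_y\psi_y-e^{\ii F_x}U_x\psi_x}^2=\sum_{j,l}w_{jl}\,|f(\sqrt{q_l})-f(\sqrt{p_j})|^2\le5\norm{\sqrt{\gamma_y}-\sqrt{\gamma_x}}_F^2.
\]
Therefore $\norm{U_y\psi_y+\ii U_x\psi_x}\le\sqrt5\norm{\psi_y-\psi_x}+|F_y-F_x-\pi/2|$, and \eqref{eq:close} completes the proof.
\end{proof}

The last two lemmas use Bernstein's bound on the growth of polynomials~\cite[Section 5.5]{Ran95}. A complex polynomial of degree at most $d$ that is bounded by $1$ on $[-1,1]$ is bounded by $|w+\sqrt{w^2-1}|^d$ at any $w\in\mathbb C$, where the branch of larger modulus is taken. Substituting $w=2z-1$, we see that if $P$ has degree at most $d$ and $|P|\le1$ on $[0,1]$, then
\begin{equation}\label{eq:bernstein}
|P(z)|\le\bigl(\sqrt{|z|}+\sqrt{1+|z|}\bigr)^{2d}\le e^{2d\sqrt{|z|}}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Let $M=\max_{s\in[0,\tau]}|g(s)|$, and let $P(z)$ be the Taylor polynomial of $g(\tau z)$ of degree $2k-1$. All derivatives of $g$ are bounded by $1$ on the real line. So on $[0,1]$,
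\[
|P(z)-g(\tau z)|\le\frac{\tau^{2k}}{(2k)!}\le\Bigl(\frac{2\tau}k\Bigr)^{2k}\le\beta_k,
\]
where the last step uses $k\ge4C_1\tau$. The coefficient of $z^k$ in $P$ has modulus at least $(\tau/50k)^k$. By \eqref{eq:bernstein} and Cauchy's estimate on the unit circle, this modulus is at most $e^{4k}(M+\beta_k)$. Since $50e^4\le C_1/2$, we get $M+\beta_k\ge2^k\beta_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
We may assume $j\le d$. Let $p_j$ be the homogeneous part of $p$ of degree $j$. By multilinearity, $|p|\le1$ on $[0,1]^{n\times n}$. For $X$ in this cube, apply \eqref{eq:bernstein} to $z\mapsto p(zX)$, followed by Cauchy's estimate on the circle $|z|=(j/d)^2$. This gives
\[
|p_j(X)|\le(ed/j)^{2j}.
\]

A complex matrix with entries of modulus at most $1$ can be written as $X=\sum_{l=0}^3\ii^lX_l$ with $X_l\in[0,1]^{n\times n}$. The polynomial $p_j(\frac14\sum_lz_lX_l)$ is bounded by $(ed/j)^{2j}$ for $z\in[0,1]^4$, and it has degree at most $j$ in each variable. Applying \eqref{eq:bernstein} to each variable in turn, we find
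\begin{equation}\label{eq:complex}
|p_j(X)|\le(4e^8)^j(ed/j)^{2j}.
\end{equation}

Finally, let $\zeta=\exp(2\pi\ii\sum_{l=2}^nt_l/l)$, where the $t_l$ are independent and uniform on $[-1/2,1/2]$. Then $\E\zeta^l=0$ for $2\le l\le n$, while
\[
\omega:=\E\zeta=\prod_{l=2}^n\frac{\sin(\pi/l)}{\pi/l}
\]
is at least a positive absolute constant, because the infinite product converges. Set $X_{vw}=\zeta_v\zeta'_w$, using $2n$ independent copies of $\zeta$. A monomial of $p_j$ has expectation $\omega^{2j}$ if its positions form a matching, and expectation zero otherwise. Thus $\E p_j(X)$ is $\omega^{2j}$ times the sum in the lemma, and \eqref{eq:complex} gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB51} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin 28 (1951).

\bibitem{Amb02} A. Ambainis, \emph{Quantum lower bounds by quantum arguments}, J. Comput. Syst. Sci. 64 (2002).

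\bibitem{BvH16} A. S. Bandeira and R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. 44 (2016).

\bibitem{BBCMW01} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, \emph{Quantum lower bounds by polynomials}, J. ACM 48 (2001).

\bibitem{BACS07} D. W. Berry, G. Ahokas, R. Cleve, and B. C. Sanders, \emph{Efficient quantum algorithms for simulating sparse Hamiltonians}, Commun. Math. Phys. 270 (2007).

\bibitem{BC12} D. W. Berry and A. M. Childs, \emph{Black-box Hamiltonian simulation and unitary implementation}, Quantum Inf. Comput. 12 (2012), arXiv:0910.4157.

\bibitem{BCCKS14} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, \emph{Exponential improvement in precision for simulating sparse Hamiltonians}, STOC 2014.

\bibitem{BRSL26} D. W. Berry, A. S. Rawat, S. Simon, and G. H. Low, \emph{Root-sparsity scaling for Hamiltonian simulation, differential equations and linear-system solvers}, arXiv:2610.02939.

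\bibitem{Chi10} A. M. Childs, \emph{On the relationship between continuous- and discrete-time quantum walk}, Commun. Math. Phys. 294 (2010).

\bibitem{CK10} A. M. Childs and R. Kothari, \emph{Limitations on the simulation of non-sparse Hamiltonians}, Quantum Inf. Comput. 10 (2010), arXiv:0908.4398.

\bibitem{GSLW19} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, \emph{Quantum singular value transformation and beyond}, STOC 2019. Theorem numbers refer to arXiv:1806.01838.

\bibitem{LT91} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LMRSS11} T. Lee, R. Mittal, B. W. Reichardt, R. \v{S}palek, and M. Szegedy, \emph{Quantum query complexity of state conversion}, FOCS 2011.

\bibitem{LW26} Z. Li and C. Wang, \emph{Sparse Hamiltonian simulation with optimal dependence on the maximum column Euclidean norm}, arXiv:2610.02030.

\bibitem{Low19} G. H. Low, \emph{Hamiltonian simulation with nearly optimal dependence on spectral norm}, STOC 2019, arXiv:1807.03967.

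\bibitem{Low26} G. H. Low, \emph{Multivariate quantum signal processing}, arXiv:2610.01125.

\bibitem{OOS09} J. Ortega-Cerd\`a, M. Ouna\"ies, and K. Seip, \emph{The Sidon constant for homogeneous polynomials}, arXiv:0903.1455.

\bibitem{Ran95} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ZAH26} A. Zlokapa, R. R. Allen, and A. W. Harrow, \emph{Optimal lower bounds for Hamiltonian simulation}, arXiv:2607.19852.

\end{thebibliography}

\end{document}
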